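\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sta}{\mathcal{S}ta}
\newcommand{\Cur}{\mathcal{C}ur}
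\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Moduli of polarized Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moduli of stacks: the case of finite stabilizers}
Abramovich and Hassett proved that proper cyclotomic stacks with a polarizing line bundle form an algebraic stack over $\ZZ$, covered by quotients of quasi-projective schemes \cite[Theorem 3.1.4]{AH}. From this they obtained a moduli stack of Koll\'ar families of $\QQ$-line bundles. Bragg, Olsson and Webb \cite{BOW} extended the theorem to proper tame stacks with a \emph{det-ample} vector bundle. This is a faithful bundle such that a power of its determinant descends to an ample bundle on the coarse space. For tame orbicurves they were able to forget the bundle. Pan \cite{Pan} treats stacks uniformized by several line bundles.

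In all this work the stabilizers are finite and linearly reductive. The introduction of \cite{BOW} records the expectation that part of the theory extends to certain stacks with positive-dimensional stabilizers and adequate moduli spaces. We show that the algebraicity theorem extends with no condition on stabilizers or on the characteristic.

\subsection{The problem of infinite stabilizers}
Infinite stabilizers appear in every GIT quotient stack with strictly semistable points. They also appear in the original problem of \cite{AH} as soon as the divisor is not $\QQ$-Cartier. For a plane in the cone $xy=zw$, the associated stack is $[\mathbb A^4/\GG_m]$ with weights $(1,1,-1,-1)$.

Such stacks are not separated, so the Hilbert schemes of \cite{OS} do not apply. In characteristic $p$ there is a more serious difficulty. Pushforward to the moduli space is not exact, and no twist by the polarization kills its derived functors. The Serre vanishing on which \cite{AH} rests therefore fails, and the sections that embed one fiber need not extend to its neighbors.

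\subsection{A second twist}
The remedy is to twist twice. We first tensor with the endomorphism algebra of a large Steinberg representation, which kills the higher direct images. We then tensor with a power of the polarization. After this, the classical route through embeddings and Hilbert schemes can be followed.

\subsection{Moduli of stacks: the results}
Sections \ref{S:pol} and \ref{S:emb} contain the vanishing and embedding statements. The main result is Theorem \ref{T:main}, of which the following is the basic case.

\medskip
\noindent\emph{Consider flat families of Artin stacks having a projective adequate moduli space, together with a faithful vector bundle of rank $r$ such that a power of its determinant descends to an ample bundle. They form an algebraic stack, locally of finite type over $\ZZ$, with affine diagonal. It has an open covering by quotients of quasi-projective schemes by general linear groups.}
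\medskip

For $r=1$ this is the theorem of \cite{AH}, and the stack of \cite{BOW} is the open substack with finite linearly reductive stabilizers. To our knowledge the result is new even in characteristic zero.

In Section \ref{S:kollar} we deduce that Koll\'ar families of divisorial sheaves form an algebraic stack when the $\QQ$-Cartier hypothesis is weakened to finite generation on the fibers (Theorem \ref{T:kollar}).

Section \ref{S:forget} asks whether the bundle can be omitted. Suppose we require only that each geometric fiber admit a faithful bundle. We obtain an algebraic $2$-stack when the moduli spaces have dimension at most one (Theorem \ref{T:curves}). This fails in dimension two, and without the requirement it fails in dimension one. A last example shows that the main theorem needs the adequate moduli space. We do not decide whether, in higher dimension, the bundle can be omitted for Artin stacks with generically finite stabilizers.

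\subsection{Earlier work behind the proofs}
The essential input is van der Kallen's finiteness theorem \cite{vdK}. Killing cohomology with two Steinberg modules goes back to \cite{CPSK}. A vanishing statement close to ours, for modules over an algebra with a good Grosshans filtration, is \cite[Proposition 1.4]{vdK}. In the linearly reductive case, Hilbert schemes of the kind we use were constructed in \cite{HS,AB,Sae}. Section \ref{S:forget} combines formal GAGA with Tannaka duality in the manner of \cite{AHR}; see \cite{AHL} for this program in positive characteristic. Our counterexamples are built from a torus of \cite[X, 1.6]{SGA3} and from the known failure of formal GAGA for $\GG_m$-gerbes (compare \cite{KM}).

\subsection{Conventions}
We fix a product $G$ of general linear groups over $\ZZ$ and a nontrivial character $\chi$ of $G$. The basic case is $(\GL_r,\det)$. A \emph{lattice} is a $G$-module that is free of finite rank over $\ZZ$. Given a $G$-torsor $P\to\cX$, a lattice $V$ determines a vector bundle on $\cX$, again written $V$, whose sections are the equivariant maps $P\to V$. The line bundle given by $\chi$ is written $L$.

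We identify vector bundles with their frame bundles. A bundle is \emph{faithful} if the stabilizer group schemes act faithfully on its fibers, that is, if its frame bundle is an algebraic space.

\section{Polarized stacks and their cohomology}\label{S:pol}

\subsection{Polarized stacks}
We use the following facts about adequate moduli spaces $\pi:\cX\to X$. The numbers refer to \cite{Alp}.
\begin{itemize}
\item[(A1)] The map $\pi$ is surjective and universally closed, and disjoint closed sets have disjoint images (5.3.1). Its formation commutes with flat base change, and with any base change up to universal homeomorphism (5.2.9).
\item[(A2)] If $\cX$ is of finite type over a noetherian base, so is $X$, and $\pi_*$ preserves coherence (6.3.3). The map $\pi$ is universal for maps to separated algebraic spaces (7.2.1).
\item[(A3)] An adequately affine morphism of algebraic spaces is affine (4.3.1).
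\item[(A4)] If $\cX$ has quasi-finite separated diagonal, then $\pi$ is separated and $\cX$ has finite inertia (8.3.2).
\item[(A5)] The map $[\Spec A/G]\to\Spec A^G$ is an adequate moduli space (\S9).
\end{itemize}
We also use van der Kallen's theorem \cite[Theorem 10.5]{vdK}.
\begin{itemize}
\item[(K)] Let $G$ act on a finitely generated algebra $A$ over a noetherian ring, and compatibly on a finite $A$-module $M$. Then each $H^i(G,M)$ is a finite $A^G$-module.
\end{itemize}

The next definition is phrased so that it is visibly stable under base change.

\begin{definition}\label{D:pol}
A \emph{polarized stack} over a scheme $B$ is a flat, finitely presented, universally closed algebraic stack $f:\cX\to B$ with a $G$-torsor $P\to\cX$ satisfying the following condition. Zariski locally on $B$ there are $N>0$ and sections $s_0,\dots,s_m$ of $L^N$, without common zeros, such that each nonvanishing locus $P_{s_i}$ is an affine scheme. We call such $s_i$ \emph{charts}.

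A vector bundle of rank $r$ is \emph{polarizing} if its frame bundle makes $\cX$ a polarized stack for $(\GL_r,\det)$.
\end{definition}

Closedness of $f$ will mostly be used in this form:
\begin{itemize}
\item[$(\dagger)$] A closed subset of $\cX$ that misses the fiber $\cX_b$ becomes empty after shrinking $B$ around $b$.
\end{itemize}

\begin{proposition}\label{P:char}
Let $B=\Spec R$ be noetherian, let $\cX\to B$ be flat and finitely presented, and let $P\to\cX$ be a $G$-torsor. Then $(\cX,P)$ is polarized if and only if
\begin{enumerate}
\item $\cX$ has an adequate moduli space $\pi:\cX\to X$ with $X$ proper over $B$;
\item $P$ is an algebraic space; and
\item locally on $B$, a positive power of $L$ is the pullback of an ample bundle on $X$.
\end{enumerate}
In that case $\cX$ has affine diagonal, $P_s$ is affine for every section $s$ of a positive power of $L$, and $H^i(\cX,F)$ is a finite $R$-module for every coherent $F$ and every $i$.
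\end{proposition}

\begin{proof}
All assertions are local on $B$. Charts define $\sigma:\cX\to\PP^m_B$ with $P\to\PP^m_B$ affine. Thus $\cX$ is affine over $\PP^m_B\times BG$ and has affine diagonal. By (A5) and (A2), $X=\Spec\sigma_*\cO_\cX$ is an adequate moduli space of finite type. It is universally closed over $B$ because $\cX$ is. Hence it is finite over $\PP^m_B$, which gives (1)--(3).

By (K) the sheaves $R^i\sigma_*F$ are coherent, so $H^i(\cX,F)$ is finite. A power of $s$ comes from a section of an ample bundle on $X$. So $P_s$ is the preimage of an affine open subset of $X$, and is affine.

Conversely, (1) and (2) imply that $\cX\to B$ is universally closed and, by (A3), that $P\to X$ is affine. Then (3) provides charts.
\end{proof}

\begin{remark}\label{R:exists}
If $\cX$ is flat and has a faithful bundle $E$ and a projective adequate moduli space with ample bundle $A$, then $E\oplus(\det E)^{-1}\oplus\pi^*A$ is polarizing. So every quotient stack of projective GIT over a field can be polarized.
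\end{remark}

\begin{lemma}\label{L:approx}
Locally on $B$, every polarized stack is pulled back from a polarized stack over a scheme of finite type over $\ZZ$.
\end{lemma}

\begin{proof}
Assume that $B=\Spec R$ and that there are charts. By \cite[IV, \S8 and 11.2.6]{EGA}, the data descend to a finitely generated subring $R_0$, with all the required properties except perhaps universal closedness. As above, the descended stack $\cX_0$ has an adequate moduli space $X_0$, affine and of finite type over $\PP^m_{R_0}$.

Since $\cX\to X_0\otimes R$ is surjective, $X_0\otimes R$ is universally closed over $R$, hence finite over $\PP^m_R$. So $X_0\otimes R_1$ is finite over $\PP^m_{R_1}$ for a larger finitely generated subring $R_1$. By (A1), $\cX_0\otimes R_1$ is universally closed over $R_1$.
\end{proof}

Bundles, morphisms and flat finitely presented closed substacks descend along with $\cX$. We use this without comment to reduce to bases of finite type.

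\subsection{Cohomology and base change}
The cohomology of a bundle on $\cX$ may be nonzero in infinitely many degrees, so it need not be computed by a perfect complex. The following part of the usual theory survives.

\begin{lemma}\label{L:bc}
Let $f:\cX\to B$ be polarized and let $F$ be a vector bundle on $\cX$. For $i\ge1$ the set
$U_i=\{b\in B: H^i(\cX_b,F_b)=0\}$ is open. Over $U_1$, the sheaf $f_*F$ is locally free of finite rank and commutes with arbitrary base change.
\end{lemma}

\begin{proof}
We may assume that $B=\Spec R$ is of finite type over $\ZZ$ and that there are charts. Let $C$ be the \v Cech complex of $F$ for the smooth affine cover $\coprod P_{s_i}\to\cX$. Its terms are flat over $R$, and $H^j(C\otimes M)=H^j(\cX,F\otimes M)$. Thus $\Phi(M)=H^i(C\otimes M)$ is half exact, commutes with filtered colimits, and takes finite modules to finite modules.

Let $b\in U_i$ and localize $R$ at $b$. We claim that $\Phi=0$. It suffices to treat $M=R/\mathfrak p$ with $\mathfrak p$ prime, by induction on its dimension. Dimension zero is the hypothesis. Otherwise choose a nonunit $x\notin\mathfrak p$. Then $\Phi(M/xM)=0$, so $x$ acts surjectively on $\Phi(M)$, and Nakayama's lemma proves the claim. In particular $U_i$ is stable under generization.

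To prove openness, it remains to show that $U_i$ contains a nonempty open set when $B$ is integral with generic point in $U_i$. After shrinking, $B$ is regular of some dimension $d$, we have $H^i(C)=0$, and $H^{i+1}(C),\dots,H^{i+d}(C)$ are free. Every residue field $k(b)$ has flat dimension at most $d$. So $H^i(C\otimes k(b))$ is filtered by subquotients of the groups $\operatorname{Tor}_a(H^{i+a}(C),k(b))$ with $0\le a\le d$, and these vanish.

Finally, over $U_1$ the claim shows that $M\mapsto H^0(C\otimes M)$ is exact. It commutes with direct sums, so it equals $H^0(C)\otimes M$. Hence the finite module $H^0(C)$ is flat and commutes with base change.
\end{proof}

\subsection{Vanishing}
For a dominant weight $\lambda$, let $\nabla(\lambda)$ be the lattice of sections of the corresponding line bundle on the flag scheme of $G$. Let $\rho$ be the weight equal to $(r-1,\dots,1,0)$ on each factor $\GL_r$, and put $\rho^*=-w_0\rho$. When a field $k$ of characteristic $p$ is under discussion, we define lattices
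\[
\St_e=\begin{cases}\nabla((p^e-1)\rho)&\text{if }p>0,\\ \ZZ&\text{if }p=0,\end{cases}
\qquad T_e=\End(\St_e).
\]
We need three standard facts over $k$ \cite[II.3.18, II.4.5, II.4.13]{Jan}.
\begin{itemize}
\item For $p>0$, the Steinberg module $\St_e$ is simple, with dual $\nabla((p^e-1)\rho^*)$.
\item If $M'$ is finite dimensional and $\lambda+\nu$ is dominant for all weights $\nu$ of $M'$, then $M'\otimes\nabla(\lambda)$ is filtered by the modules $\nabla(\lambda+\nu)$. This follows from the tensor identity and Kempf vanishing.
\item $H^i(G,\nabla(\lambda)\otimes\nabla(\mu))=0$ for $i>0$ and $\lambda,\mu$ dominant.
\end{itemize}

\begin{proposition}\label{P:steinberg}
Let $G$ act on a finitely generated $k$-algebra $A$, and compatibly on a finite $A$-module $M$. For each $i>0$ we have $H^i(G,M\otimes T_e)=0$ for all $e\gg0$.
\end{proposition}

\begin{proof}
We may assume $p>0$. If $M$ is finite dimensional, the three facts above give the assertion.

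In general, consider the $k$-algebra
\[
D=\bigoplus_{n\ge0}D_n,\qquad D_n=\nabla(n\rho)\otimes\nabla(n\rho^*)\otimes k .
\]
It is the section ring of an ample bundle on the square of the flag variety, so it is finitely generated. By (K), $H^i(G,M\otimes D)$ is finite over $(A\otimes D)^G$. The unit of $T_e$ induces an $(A\otimes D)^G$-linear map
\[
\iota_e:H^i(G,M\otimes D)\longrightarrow H^i(G,M\otimes D\otimes T_e).
\]
A finite set of generators of the source comes from $H^i(G,M')$ for one finite dimensional submodule $M'\subset M\otimes D$. Since $H^i(G,M'\otimes T_e)=0$ for $e\gg0$, we get $\iota_e=0$ for $e\gg0$.

Now $D_{p^e-1}\simeq T_e\otimes k$. On the corresponding summand, $\iota_e$ is induced by
\[
M\otimes T_e\longrightarrow M\otimes T_e\otimes T_e,\qquad x\longmapsto x\otimes1 .
\]
Multiplication in $T_e$ is an equivariant retraction of this map. So $\iota_e$ is both zero and injective on $H^i(G,M\otimes T_e)$.
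\end{proof}

For a lattice $V$ put
\[
V(e,n)=V\otimes T_e\otimes\chi^n .
\]
We say that a statement holds \emph{for large $(e,n)$} if there is $N>0$ such that, for each sufficiently large $e$, it holds for all sufficiently large multiples $n$ of $N$. Finitely many such statements can be arranged at once.

\begin{corollary}\label{C:serre}
Let $\cX$ be polarized over a finitely generated $k$-algebra and let $F$ be coherent. For each $i>0$ we have $R^i\pi_*(F\otimes T_e)=0$ for $e\gg0$. For each lattice $V$ we have $H^1(\cX,F\otimes V(e,n))=0$ for large $(e,n)$.
\end{corollary}

\begin{proof}
Apply the proposition on each of the finitely many $P_{s_i}$. Then apply Serre vanishing on $X$ to $\pi_*(F\otimes V\otimes T_e)$.
\end{proof}

\subsection{Generating lattices}\label{SS:gen}
Let $\cX$ be polarized over a noetherian ring $R$, with charts $s_i\in H^0(\cX,L^N)$. For a coherent sheaf $F$ and a lattice $V$ we have
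\[
H^0(\cX,F\otimes V)=\Hom_G(V^\vee,\Gamma(P,F)).
\]
Let $c(V,F)\subset\Gamma(P,F)$ be the sum of the images of these homomorphisms. Every finite subset of a $G$-module lies in the image of a lattice \cite[1.5 and 2.2]{Ser}. So every finite subset of $\Gamma(P,F)$ lies in some $c(V,F)$. The map $T_e^\vee\to\ZZ$ dual to the unit is surjective, and therefore
\begin{equation}\label{E:coef}
s_i^{a}\,c(V,F)\ \subset\ c(V(e,aN),F)\qquad(a\ge0).
\end{equation}

We say that $V$ \emph{generates $F$} if $H^0(\cX,F\otimes V)\otimes V^\vee\to F$ is surjective. We say that $V$ \emph{generates the charts} if $c(V,\cO)$ contains every $s_i$ and, together with $1/s_i$, generates the $R$-algebra $\cO(P_{s_i})$.

Lattices of both kinds exist, because $\Gamma(P_{s_i},F)=\Gamma(P,F)[1/s_i]$. Both properties persist when a direct summand is added to $V$. By \eqref{E:coef}, if $V$ generates $F$ then so does $V(e,aN)$.

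\section{Embeddings in GIT quotient stacks}\label{S:emb}

\subsection{The ambient stacks}
Fix a central cocharacter $z$ of $G$ on which $\chi$ has positive weight. Call a lattice \emph{positive} if all its $z$-weights are positive. For any $V$, the lattice $V(e,n)$ is positive for large $(e,n)$.

\begin{definition}
Let $W$ be a positive lattice, viewed as an affine space. Let $S_n$ be the group of polynomials $t$ on $W$ with $t(gw)=\chi(g)^nt(w)$. Let $W^{ss}$ be the union of the open sets $W_t$ for $t\in S_n$ and $n>0$. We put
\[
\cP(W)=[W^{ss}/G].
\]
\end{definition}

The ring $S=\bigoplus_{n\ge0}S_n$ is the ring of invariant functions on $W\oplus\chi^{-1}$, so it is finitely generated. Positivity gives $S_0=\ZZ$. Hence $\cP(W)$ has the projective adequate moduli space $\Proj S$, and it is a polarized stack over $\ZZ$. For $(\GL_1,\det)$ it is a weighted projective stack.

\subsection{Closed immersions}
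A morphism $(\cX,P)\to(\cY,Q)$ of polarized stacks over $B$ means an equivariant $B$-morphism $P\to Q$.

\begin{lemma}\label{L:closed}
Let $\phi:(\cX,P)\to(\cY,Q)$ be a morphism of polarized stacks over a noetherian affine scheme $B$.
\begin{enumerate}
\item Let $t_j$ be sections of positive powers of $L$ on $\cY$ with no common zero on $\cX$. If each $P_{t_j}\to Q_{t_j}$ is a closed immersion, then so is $\phi$.
\item If $\phi_b$ is a closed immersion, then so is $\phi$ over a neighborhood of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The open substacks $\cY_{t_j}$ are preimages of open subsets of the moduli space $Y$ of $\cY$. The image of $\cX$ in $Y$ is closed, since $\cX$ is universally closed and $Y$ is separated over $B$. So $\cY$ is covered by the $\cY_{t_j}$ and by an open substack with empty preimage in $\cX$.

(2) Choose charts $s_i$ on $\cY$ near $b$. By Proposition \ref{P:char} they pull back to charts on $\cX$. Let $V$ generate these charts of $\cX$, and let $I$ be the ideal of $\cX_b$ in $\cY_b$. Corollary \ref{C:serre}, over $k(b)$, gives $V'=V(e,aN)$ with
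\[
H^1(\cX_b,V')=H^1(\cY_b,V')=H^1(\cY_b,I\otimes V')=0 .
\]
Then $H^0(\cY_b,V')\to H^0(\cX_b,V')$ is surjective. By Lemma \ref{L:bc} and Nakayama's lemma, $H^0(\cY,V')\to H^0(\cX,V')$ is surjective after shrinking $B$. By \eqref{E:coef}, the image of $\cO(Q_{s_i})\to\cO(P_{s_i})$ contains $s_i^a\,c(V,\cO_\cX)$. It also contains $1/s_i$, so it is everything.
\end{proof}

\begin{definition}
Let $\cX$ be polarized over a field $k$. A positive lattice $V$ is \emph{very ample} on $\cX$ if $H^1(\cX,V)=0$ and the map $P\to V^{\oplus h}$ given by a basis $u_1,\dots,u_h$ of $H^0(\cX,V)$ induces a closed immersion $\cX\to\cP(V^{\oplus h})_k$.
\end{definition}

The group $\GL_h$ acts on $V^{\oplus h}$ and commutes with $G$, so it acts on $\cP(V^{\oplus h})$. The definition is thus independent of the basis. It is also insensitive to field extension.

\begin{proposition}\label{P:embed}
Let $\cX$ be polarized over $k$. Let $V$ generate its charts and have the trivial lattice $\ZZ$ as a direct summand. Then $V(e,n)$ is very ample for large $(e,n)$. In particular, any two polarized stacks over $k$ have a common very ample lattice.
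\end{proposition}

\begin{proof}
Write $n=aN$ with $a>0$, and put $V'=V(e,n)$. For large $(e,n)$ this lattice is positive and $H^1(\cX,V')=0$. Let $u_1,\dots,u_h$ be a basis of its sections, and put $W=V'^{\oplus h}$.

Let $\mathrm{pr}:V'\to T_e\otimes\chi^n$ be the projection onto the summand coming from $\ZZ$. The section $s_i^a\cdot\id$ of this summand equals $\sum_jc_{ij}u_j$ for some $c_{ij}\in k$. Define
\[
t_i(w_1,\dots,w_h)=\det\Bigl(\mathrm{pr}\sum_jc_{ij}w_j\Bigr).
\]
Let $d$ be the rank of $\St_e$. Expanding in the $c_{ij}$ shows that $t_i\in S_{nd}\otimes k$. The pullback of $t_i$ to $P$ is $s_i^{ad}$. Hence $P$ maps into $W^{ss}_k$, and $P_{t_i}=P_{s_i}$.

The image of $\cO(W_k)[1/t_i]\to\cO(P_{s_i})$ contains $c(V',\cO)$ and $s_i^{-ad}$. Since $s_i^a\in c(V',\cO)$, it contains $s_i^{-a}$. By \eqref{E:coef} it contains $c(V,\cO)$, hence $s_i$, hence $1/s_i$. So the map is surjective, and Lemma \ref{L:closed}(1) applies.
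\end{proof}

\subsection{Closed substacks}
Let $\cY=\cP(W)$. Let $\Hilb_\cY(B)$ be the set of closed substacks of $\cY_B$ that are flat and finitely presented over $B$. Each of them is a polarized stack.

We use the flattening theorem of Raynaud and Gruson \cite[I, 4.3.1]{RG}, \cite[Tag 05UH]{SP}. It says that if a finitely presented morphism of schemes $Z\to B$ is pure, then the functor of $B'\to B$ with $Z_{B'}$ flat over $B'$ is represented by a finitely presented monomorphism. Purity holds if, after every base change, the closure of each associated point of a fiber has closed image in the base.

\begin{proposition}\label{P:hilb}
The functor $\Hilb_\cY$ is a separated scheme, covered by open subschemes that are quasi-projective over $\ZZ$. If $W$ is a sum of $h$ copies of one lattice, these open subschemes can be chosen $\GL_h$-invariant.
\end{proposition}

\begin{proof}
Fix a lattice $V$ and an integer $d$. The group $\Gamma=H^0(\cY,V)$ is finitely generated and torsion free. Let $H(V,d)$ be the subfunctor of those $\cX\subset\cY_B$ such that for all $b\in B$:
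\begin{itemize}
\item[(a)] $H^1(\cX_b,V)=0$ and $h^0(\cX_b,V)=d$;
\item[(b)] $\Gamma\otimes k(b)\to H^0(\cX_b,V)$ is surjective;
\item[(c)] if $K_b$ is the kernel in (b), the image of $K_b\otimes V^\vee\to\cO_{\cY_b}$ is the ideal of $\cX_b$.
\end{itemize}
These conditions are invariant under $\GL_h$ when that group acts.

\emph{The subfunctor is open.} We may take $B$ of finite type. Conditions (a) and (b) are open by Lemma \ref{L:bc}. Where they hold, $K=\ker(\Gamma\otimes\cO_B\to f_*V)$ is a subbundle compatible with base change. Let $I$ be the ideal of $\cX$ and let $J\subset I$ be the image of $K\otimes V^\vee$. By flatness, $I\otimes k(b)$ is the ideal of $\cX_b$. So (c) says that the support of $I/J$ misses $\cY_b$. This is open by $(\dagger)$, and over that open set $I=J$.

\emph{The subfunctors cover.} Let $\cX\subset\cY_k$ have ideal $I$, and let $V_0$ generate $I$. For large $(e,n)$, the lattice $V=V_0(e,n)$ generates $I$, and $H^1$ vanishes for $\cO_\cX\otimes V$, $\cO_{\cY_k}\otimes V$ and $I\otimes V$. Lemma \ref{L:bc} gives $\Gamma\otimes k=H^0(\cY_k,V)$, and (a)--(c) follow. One $V$ can serve for two given substacks of $\cY_k$.

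\emph{Each subfunctor is representable.} Let $\Gr$ be the Grassmannian of rank $d$ quotients of $\Gamma$, with universal subbundle $K'$. Let $\cZ\subset\cY\times\Gr$ be cut out by the image of $K'\otimes V^\vee$. Let $Z\subset W^{ss}\times\Gr$ be its preimage.

The morphism $Z\to\Gr$ is pure. Indeed, $G$ is smooth with geometrically connected fibers, so after any base change the closure of an associated point of a fiber is $G$-stable. It is thus the preimage of a closed subset of the base change of $\cZ$, and $\cZ\to\Gr$ is universally closed.

Let $H'\to\Gr$ be the universal flattening. It is a monomorphism of finite type, hence quasi-affine by Zariski's main theorem. So $H'$ is quasi-projective. Let $H''\subset H'$ be the open set over which $\cZ$ belongs to $H(V,d)$. Over $H''$ we have $K'\subset K$, and both are subbundles of corank $d$, so they are equal. Conversely, a family $\cX\in H(V,d)(B)$ defines $B\to\Gr$ through its subbundle $K$. Then $\cZ_B=\cX$ because $I=J$, so the map factors through $H''$. These constructions are mutually inverse.

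Thus $\Hilb_\cY$ is a scheme. Any two families over $B$ lie, locally on $B$, in $H(V,d)$ and $H(V,d')$ for a common $V$. They agree nowhere if $d\ne d'$, and on a closed subscheme if $d=d'$. This proves separatedness.
\end{proof}

\section{Moduli of polarized stacks}

\subsection{The category $\Sta_{G,\chi}$}
\begin{definition}
The objects of $\Sta_{G,\chi}$ over $B$ are the polarized stacks $(\cX,P)$ over $B$. An arrow over $B'\to B$ is an equivariant isomorphism $P'\simeq P\times_BB'$ over $B'$. We write $\Sta_r$ for $\Sta_{\GL_r,\det}$.
\end{definition}

Since $P$ is a scheme and $\cX=[P/G]$, this is an ordinary category fibered in groupoids. It is a stack in the Zariski topology by construction.

\begin{theorem}\label{T:main}
The category $\Sta_{G,\chi}$ is an algebraic stack, locally of finite type over $\ZZ$, with affine diagonal. It has an open covering by stacks $[H_\alpha/\GL_{h_\alpha}]$, where $H_\alpha$ is a quasi-projective open subscheme of the Hilbert scheme of some $\cP(W_\alpha)$.
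\end{theorem}

\begin{remark}
By semicontinuity and $(\dagger)$, having finite stabilizers is an open condition on the base. By (A4), the corresponding open substack of $\Sta_r$ consists of the proper stacks, tame or wild, with a polarizing bundle. Its tame locus is the stack of \cite{BOW}. For $r=1$ all stabilizers lie in some $\mu_N$, and $\Sta_1$ is the stack of \cite[Theorem 3.1.4]{AH}.
\end{remark}

\subsection{Stacks with a fixed very ample lattice}
For a positive lattice $V$, let $\cS(V,h)\subset\Sta_{G,\chi}$ consist of the families on each fiber of which $V$ is very ample with $h^0(V)=h$. Let $H\subset\Hilb_{\cP(V^{\oplus h})}$ be the locus where $H^1(V)=0$ and the $h$ tautological sections form a basis of $H^0(V)$. It is $\GL_h$-invariant, and it is open by Lemma \ref{L:bc}.

\begin{proposition}\label{P:chart}
The subcategory $\cS(V,h)$ is open, and $\cS(V,h)\simeq[H/\GL_h]$.
\end{proposition}

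\begin{proof}
Let $f:\cX\to B$ be polarized, and let $\cX_b$ lie in $\cS(V,h)$. We may take $B$ affine of finite type. By Lemma \ref{L:bc}, after shrinking around $b$, the group $H^1(V)$ vanishes on all fibers, and $f_*V$ is free of rank $h$ and commutes with base change. A basis gives $\cX\to[V^{\oplus h}/G]_B$. By $(\dagger)$ we may assume that this map lands in $\cP(V^{\oplus h})_B$. By Lemma \ref{L:closed}(2) we may assume that it is a closed immersion. This proves openness.

The argument also shows that an object of $\cS(V,h)(B)$ with a basis of $f_*V$ defines a point of $H(B)$. Conversely, a point of $H(B)$ gives such an object with its tautological basis. The two constructions are inverse and $\GL_h$-equivariant. Thus $H\to\cS(V,h)$ is the frame bundle of $f_*V$. Since $\GL_h$-torsors are Zariski locally trivial and $\cS(V,h)$ is a Zariski stack, the equivalence follows.
\end{proof}

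\subsection{Proof of Theorem \ref{T:main}}
By Propositions \ref{P:embed} and \ref{P:chart}, the algebraic stacks $\cS(V,h)$ form an open covering of the Zariski stack $\Sta_{G,\chi}$. It is obtained by gluing them, so it is an algebraic stack. Intersecting each $H$ with the invariant open subschemes of Proposition \ref{P:hilb} gives the $H_\alpha$. In particular the stack is locally of finite type.

Given two objects over $B$ and a point $b$, choose a lattice $V$ that is very ample on both fibers at $b$. Near $b$ the objects lie in $\cS(V,h)$ and $\cS(V,h')$. If $h\ne h'$, their scheme of isomorphisms is empty. If $h=h'$, it is affine over the base, because $H$ is separated and $\GL_h$ is affine. So the diagonal is affine.
\qed

\section{Koll\'ar families of divisorial sheaves}\label{S:kollar}

\subsection{Two kinds of families}
As in \cite{AH}, we describe families over schemes $B$ of finite type over $\ZZ$.

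\begin{definition}\label{D:kollar}
A \emph{Koll\'ar family of divisorial sheaves} is a triple $(X\to B,A,F)$ such that:
\begin{itemize}
\item[(a)] $X\to B$ is flat and proper, its geometric fibers are connected, reduced, equidimensional and $S_2$, and $A$ is a relatively ample line bundle;
\item[(b)] $F$ is invertible on an open set $j:U\hookrightarrow X$ whose complement has codimension at least two in each fiber, and $F=j_*(F|_U)$;
\item[(c)] for every $n\in\ZZ$, the sheaf $F^{[n]}=j_*(F|_U^{\otimes n})$ is coherent, is flat over $B$, and commutes with base change;
\item[(d)] for every $b$, the $\cO_{X_b}$-algebra $\bigoplus_{n\in\ZZ}F_b^{[n]}$ is finitely generated.
\end{itemize}
\end{definition}

In \cite{AH} some $F_b^{[n]}$ with $n\neq0$ is assumed invertible, which implies (d). In characteristic zero, \cite{BCHM} implies that (d) holds for every Weil divisor on a variety underlying a klt pair.

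Now take $G=\GG_m^2$ and let $\chi$ be the second projection. A torsor is a pair of line bundles $(\cF,L)$. Let $\pi:\cX\to X$ be the moduli space of a polarized stack. As $G$ is linearly reductive, $\pi_*$ is exact, commutes with base change on $B$, and preserves flatness over $B$. Put $\cR_n=\pi_*\cF^n$, and let $Z\subset X$ be defined by the ideal $\cR_1\cR_{-1}$.

\begin{definition}
An object of $\Sta_{\GG_m^2,\chi}$ is a \emph{family of Artin twisted varieties} if:
\begin{enumerate}
\item $\pi^*\pi_*L\to L$ is surjective;
\item the fibers of $X\to B$ are as in Definition \ref{D:kollar}(a);
\item each $\cO_{\cX_b}$ has depth at least two along $\pi^{-1}(Z_b)$.
\end{enumerate}
\end{definition}

\subsection{The equivalence}
\begin{theorem}\label{T:kollar}
Families of Artin twisted varieties form an open substack of $\Sta_{\GG_m^2,\chi}$. They are equivalent to Koll\'ar families of divisorial sheaves, by way of
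\[
(X,A,F)\longmapsto\Bigl[\Spec_X\bigoplus_{n\in\ZZ}F^{[n]}\Big/\GG_m\Bigr].
\]
Hence Koll\'ar families of divisorial sheaves form an algebraic stack, locally of finite type over $\ZZ$, with affine diagonal.
\end{theorem}

\begin{proof}
Condition (1) can be tested on fibers, and it is open by $(\dagger)$. Each fiber of $\pi$ has a unique closed point, so (1) says that $L$ is trivial locally on $X$. That is, $L=\pi^*A$, with $A$ necessarily ample. Objects satisfying (1) are therefore the stacks $[\Spec_X\cR/\GG_m]$, where $(X,A)$ is flat and projective over $B$, and $\cR$ is a finitely generated $\ZZ$-graded algebra, flat over $B$, with $\cR_0=\cO_X$.

Condition (2) is open by \cite[IV, 12.2.1 and 12.2.4]{EGA}. For (3), consider the points of $\Spec_X\cR$ at which the ideal of $Z$ is the unit ideal or contains a sequence of length two that is regular on the fiber. They form an invariant open set \cite[IV, 11.3.8]{EGA}. So (3) is open by $(\dagger)$.

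Suppose (1)--(3) hold. On $U=X\smallsetminus Z$ the sheaf $F=\cR_1$ is invertible and $\cR_n=F^n$. Condition (3) says that every $\cR_n\otimes k(b)$ has depth at least two along $Z_b$. For $n=0$ this shows that $Z_b$ has codimension at least two. By flatness, $\cR_n$ has depth at least two along $Z$, also after any noetherian base change. Hence $\cR_n=F^{[n]}$, compatibly with base change, and $(X,A,F)$ is a Koll\'ar family.

Conversely, let $(X,A,F)$ be a Koll\'ar family and put $\cR=\bigoplus F^{[n]}$. If $\cR$ is finitely generated, its stack satisfies (1)--(3), and the two constructions are inverse. It remains to deduce finite generation from (d).

Fix $b$, and let $\cR\otimes k(b)$ be generated in degrees $|n|\le d$. By properness and Nakayama's lemma, applied in each degree, the same holds for $\cR\otimes\cO_{B,b}$. Spread this algebra out to a finitely generated flat graded algebra $\cR'$ over a neighborhood of $b$, with $\cR'_0=\cO_X$ and $\cR'_1=F$. The stack of $\cR'$ satisfies (1)--(3) at $b$, hence near $b$. There we have $\cR'=\bigoplus(\cR'_1)^{[n]}=\cR$, by what was proved above.
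\end{proof}

\section{Forgetting the bundle}\label{S:forget}

\subsection{Stacks over curves}
Call a stack $\cX$ over a noetherian scheme $B$ an \emph{adequate family} if it is flat, of finite type, has affine diagonal, and has an adequate moduli space proper over $B$.

For $B$ of finite type over $\ZZ$, let $\Cur(B)$ be the $2$-groupoid of adequate families whose geometric fibers admit a faithful vector bundle and have moduli spaces of dimension at most one. These conditions are stable under base change and are \'etale local on $B$.

\begin{theorem}\label{T:curves}
The $2$-stack $\Cur$ is algebraic and locally of finite type over $\ZZ$. Precisely, there is an open substack $\cU\subset\coprod_r\Sta_r$ such that the forgetful map $\cU\to\Cur$ is representable by algebraic stacks, smooth and surjective.
\end{theorem}

The main task is to extend a polarizing bundle from one fiber to the family.

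\subsection{Criteria on fibers}
\begin{lemma}\label{L:affine}
Let $X$ be a separated algebraic space of finite type over a noetherian scheme $B$. Let $\phi:\cY\to\cX$ be a morphism of finite type $X$-stacks with affine diagonal. Assume that $\cY\to X$ is adequately affine and that $\cY\to B$ is universally closed. If $\phi_b$ is representable, then $\phi$ is affine over a neighborhood of $b$.
\end{lemma}

\begin{proof}
Let $U\to\cX$ be a smooth cover by an affine scheme. The stack $\cY\times_\cX U$ is affine over $\cY\times_XU$, hence adequately affine over $U$.

The relative inertia $I_\phi\to\cY$ is trivial over $\cY_b$. By semicontinuity and $(\dagger)$, we may assume that it is quasi-finite. It is then finite, by (A4) applied to $\cY\times_\cX U$. So the locus where it is nontrivial is closed, and by $(\dagger)$ we may assume it empty. Now $\cY\times_\cX U$ is an algebraic space, and it is affine over $U$ by (A3).
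\end{proof}

\begin{lemma}\label{L:fiber}
Let $\cX\to B$ be an adequate family. Assume that $B$ is artinian, or that $\cX$ is polarized by some torsor. If a vector bundle $E$ on $\cX$ is polarizing on $\cX_b$, then it is polarizing over a neighborhood of $b$.
\end{lemma}

\begin{proof}
Form $T_e$ and $L$ from $E$, and choose charts $s_i$ on $\cX_b$. Choose $e$ and $a>0$ with $H^1(\cX_b,T_e\otimes L^{aN})=0$. The sections $s_i^a\cdot\id$ extend near $b$. This follows from Lemma \ref{L:bc}, or by induction on the length in the artinian case. The determinants of the extensions restrict to powers of the $s_i$, and by $(\dagger)$ we may assume that they have no common zero.

They define a map $\cX\to\PP^m_B$, which factors through the moduli space $X$ by (A2). The proper map $X\to\PP^m_B$ is finite over $b$ by (A1), hence finite near $b$. So $\cX\to\PP^m_B$ is adequately affine. By Lemma \ref{L:affine}, the map $\cX\to\PP^m_B\times B\GL_r$ is affine near $b$, as required.
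\end{proof}

\begin{lemma}\label{L:unobs}
Every geometric fiber $\cX$ of an object of $\Cur$ has a polarizing bundle $E$ with $H^2(\cX,\End E)=0$.
\end{lemma}

\begin{proof}
The moduli space $X$ is proper of dimension at most one, so it is projective. Remark \ref{R:exists} gives a polarizing bundle $E_1$. Form $\St_e$ from $E_1$, and put $E=\St_e\otimes(E_1\oplus\cO)$. This bundle is faithful, and its determinant is a positive power of $\det E_1$. So it is polarizing.

We have $\End E=T_e\otimes\End(E_1\oplus\cO)$. By Corollary \ref{C:serre}, $R^1\pi_*$ and $R^2\pi_*$ of this sheaf vanish for $e\gg0$. As $\dim X\le1$, the Leray spectral sequence finishes the proof.
\end{proof}

\subsection{Extending a polarizing bundle}
Over a local ring $(R,\fm)$, a subscript $n$ denotes reduction modulo $\fm^{n+1}$.

\begin{lemma}\label{L:gaga}
If $\cY$ is polarized over a complete noetherian local ring $R$, then $\Coh(\cY)\to\varprojlim\Coh(\cY_n)$ is an equivalence.
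\end{lemma}

\begin{proof}
Apply Proposition \ref{P:char} over the Rees algebra $\bigoplus\fm^n$. It shows that $\bigoplus_nH^j(\cY,\fm^nF)$ is finite over that algebra for every coherent $F$. This is the finiteness used in the proof of the theorem on formal functions \cite[III, 4.1.7]{EGA}, so $H^0(\cY,F)=\varprojlim H^0(\cY_n,F_n)$. Applying this to sheaves of homomorphisms gives full faithfulness.

Let $\mathfrak F=(F_n)$ be a formal coherent sheaf. Then $\gr_\fm\mathfrak F$ is coherent on $\cY_0\otimes\gr_\fm R$. By Corollary \ref{C:serre} and \S\ref{SS:gen}, some lattice $V$ generates $F_0$ and satisfies $H^1(\gr_\fm\mathfrak F\otimes V)=0$. The sections of $F_0\otimes V$ then lift to all orders. So $\mathfrak F$ is a quotient of the completion of a finite sum of copies of $V^\vee$.

The same argument applies to the kernel. Thus $\mathfrak F$ is the cokernel of a map between completions of bundles, and this map is algebraic by full faithfulness.
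\end{proof}

\begin{proposition}\label{P:extend}
Every $\cX\in\Cur(B)$ has a polarizing bundle \'etale locally on $B$.
\end{proposition}

\begin{proof}
Let $b$ be a closed point. Its residue field is finite. After an \'etale base change, we may therefore assume that the bundle $E$ of Lemma \ref{L:unobs} is defined on $\cX_b$. Put $R=\widehat\cO_{B,b}$. Bundles with charts form a limit preserving functor. By Artin approximation \cite{Art}, it suffices to polarize $\cX_R$. We rename this stack $\cX$ and call its moduli space $X$.

Since $H^2(\End E)=0$, the bundle $E$ lifts to compatible bundles $E_n$ on the $\cX_n$. They are polarizing by Lemma \ref{L:fiber}. Formal objects of an algebraic stack are effective, so Theorem \ref{T:main} gives a polarized stack $\cY$ over $R$ with compatible isomorphisms $\cY_n\simeq\cX_n$.

By Tannaka duality \cite[Theorem 1.1]{HR}, morphisms from an excellent stack to a noetherian stack with affine stabilizers correspond to right exact tensor functors on coherent sheaves. With Lemma \ref{L:gaga}, this yields an $R$-morphism $\phi:\cY\to\cX$ inducing the given isomorphisms. We show that $\phi$ is an isomorphism. Note that in both stacks every nonempty closed subset meets the closed fiber.

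By (A2), $\phi$ induces a proper map of moduli spaces. It is quasi-finite on the closed fiber by (A1), hence finite. So $\cY\to X$ is adequately affine, and $\phi$ is affine by Lemma \ref{L:affine}. Its quasi-finite locus is open and contains $\cY_0$, so $\phi$ is quasi-finite. By Zariski's main theorem \cite[16.5]{LM}, $\cY$ is open in a stack $\cZ$ finite over $\cX$. The adequate moduli space $Z$ of $\cZ$ is finite over $X$, hence proper over $R$.

The open substack $\cY_0\subset\cZ_0$ is also closed, being finite over $\cX_0$. By (A1) it is the preimage of an open and closed subset of $Z_0$. As $R$ is henselian, this subset extends to an open and closed subset of $Z$. Let $\cZ'\subset\cZ$ be its preimage. The closed subsets $\cZ'\smallsetminus\cY$ of $\cZ$ and $\cY\smallsetminus\cZ'$ of $\cY$ miss the closed fibers, so both are empty.

Thus $\cY=\cZ'$ and $\phi$ is finite. The map $\cO_\cX\to\phi_*\cO_\cY$ is an isomorphism modulo $\fm$, and its target is coherent and flat over $R$. It is therefore an isomorphism.
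\end{proof}

\subsection{Proof of Theorem \ref{T:curves}}
Let $\cU$ consist of the pairs $(\cX,E)$ whose fibers have moduli spaces of dimension at most one and satisfy $H^2(\End E)=0$. It is open by semicontinuity and Lemma \ref{L:bc}. For $\cX\in\Cur(B)$, the fiber product $\cU\times_{\Cur}B$ parametrizes polarizing bundles on $\cX$ with this vanishing. We must show that it is an algebraic stack, smooth and surjective over $B$. By Proposition \ref{P:extend} we may assume that $\cX$ has a polarizing bundle, say of rank $q$. This defines $B\to\Sta_q$.

Take $G=\GL_q\times\GL_r$, with $\chi$ the determinant of the first factor. A stack with a polarizing bundle of rank $q$ and any bundle of rank $r$ is an object of $\Sta_{G,\chi}$. By Lemma \ref{L:fiber}, the locus $\cS\subset\Sta_{G,\chi}$ where both bundles are polarizing is open. By Theorem \ref{T:main}, $\cS\times_{\Sta_q}B$ is algebraic and locally of finite type. It parametrizes the polarizing bundles of rank $r$ on $\cX$, and the rank $r$ part of $\cU\times_{\Cur}B$ is open in it.

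The obstruction to lifting $E$ across a small extension of artinian local rings lies in $H^2(\End E)=0$. Any lift is polarizing by Lemma \ref{L:fiber}. This proves smoothness, and Lemma \ref{L:unobs} gives surjectivity.
\qed

\subsection{The hypotheses are needed}
A formal object of an algebraic stack or $2$-stack over $R=\CC[[t]]$ lifts to a smooth atlas, and so it is effective. We give three formal families that are not effective. The first two rest on the following observation.

\begin{lemma}\label{L:weight}
Let $\cX$ be a regular adequate family over $R$. Suppose that $\cX_0$ is a gerbe over an integral variety, banded by a nontrivial torus. Then $\cX$ has a coherent sheaf $F$, perfect and flat over $R$, that has a nonzero weight at the generic point $\xi$ of $\cX_0$.
\end{lemma}

\begin{proof}
In characteristic zero $\pi_*$ is exact, and the moduli space $X$ is flat and commutes with base change. The stack $\cX$ is integral, and its relative dimension is less than that of $X$. So the stabilizer at its generic point $\eta$ has positive dimension.

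Let $u:U\to\cX$ be a smooth cover by an affine scheme. This stabilizer acts nontrivially on the fiber of $u_*\cO_U$ at $\eta$, and hence on the fiber of some coherent subsheaf $F$. The sheaf $F$ is flat over $R$, and it is perfect because $\cX$ is regular.

Suppose all weights of $F$ at $\xi$ are zero. By exactness of $\pi_*$, the map $\pi^*\pi_*F\to F$ is then surjective at $\xi$, hence at $\eta$. The stabilizer at $\eta$ would act trivially on $F$, a contradiction.
\end{proof}

\begin{example}[Dimension two]
Let $\Sigma$ be a smooth projective complex surface with a nonzero class $\alpha\in H^2(\Sigma,\cO)$, represented by a \v Cech cocycle. The cocycle $\exp(t\alpha)$ defines compatible $\GG_m$-gerbes $\cX_n$ over $\Sigma\otimes R/t^{n+1}$. Their moduli spaces carry compatible ample bundles, and $\cX_0=\Sigma\times B\GG_m$ has a faithful line bundle.

Suppose that the $\cX_n$ came from an adequate family over $R$. It would be smooth by $(\dagger)$, so Lemma \ref{L:weight} would apply. The restriction of $F$ to $\cX_1$ is perfect and has a summand of weight $w\ne0$ and rank $d>0$. The determinant of that summand is a line bundle of weight $wd$, so $wd$ kills the class of $\cX_1$. But this class is the element $(0,\alpha)$ of $H^2(\Sigma,\GG_m)\oplus H^2(\Sigma,\cO)$, which has infinite order.

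So Theorem \ref{T:curves} fails in dimension two, even if an ample bundle on the moduli space is included in the data.
\end{example}

\begin{example}[No faithful bundle]
Let $C\to\Spec R$ be a family of plane cubics with regular total space and irreducible nodal closed fiber. Glue the split torus $\GG_m^2$ on the normalization of $C_0$ at the two points over the node, using the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The resulting torus on $C_0$ lifts uniquely to each $C_n$. Let $\cX_n$ be its classifying stack.

An adequate family with these reductions would be regular, since regularity along the closed fiber is detected modulo $t^2$. Take $F$ as in Lemma \ref{L:weight}. Its restriction to $\cX_0$ is perfect, so the ranks of its weight summands, taken \'etale locally on $C_0$, are locally constant. The weights of nonzero rank thus form a finite subset of $\ZZ^2$ stable under the matrix. The only finite orbit is $\{0\}$, a contradiction.

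So the fibers in Theorem \ref{T:curves} must be assumed to have faithful bundles.
\end{example}

\begin{example}[No adequate moduli space]
Over $R/t^{n+1}$, embed $\GG_a$ in $\GL_4$ by
\[
x\longmapsto\begin{pmatrix}1&x\\0&1\end{pmatrix}\oplus(e^{tx})\oplus(e^{-tx}).
\]
This gives compatible faithful bundles on $B\GG_a$ with trivial determinant. All conditions of Definition \ref{D:pol} hold except that the frame bundles are not affine.

Suppose that they came from a stack of finite type over $R$ with a faithful bundle. The base points of the frame bundles would define an $R$-point. Its stabilizer would be a group scheme of finite type over $R$ whose reductions are the given subgroups. The local ring at the identity of its closed fiber has completion $R[[x]]$, so it is a domain of transcendence degree one over $R$. But it contains the matrix entries $x$ and $e^{tx}$, which are algebraically independent over $\CC((t))$.

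So Theorem \ref{T:main} fails if the adequate moduli space is omitted.
\end{example}

\end{document}
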